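# p-adic description of relaxation in rugged energy funnels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The p-adic master equation is known to give stretched exponential, power and logarithmic relaxation when all minima of a hierarchical landscape have the same energy. We find the relaxation laws for non-degenerate landscapes, namely funnels with rugged walls. For walls of bounded roughness we prove matching upper and lower bounds for every non-decreasing sequence of barriers with summable rates. The three laws survive with new exponents; in particular, any positive slope changes the Kohlrausch exponent from $1/\alpha$ to $1/(1+\alpha)$. For random walls with exponential or Gaussian energy tails we find the almost sure decay law for all three types of barriers. The stretched exponential then disappears, and the power law has a phase diagram with several regimes.

## 1. Introduction.

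Relaxation in glasses, polymers and proteins is slow and far from exponential. Measured curves are usually fitted by a stretched exponential (the Kohlrausch–Williams–Watts law), by a power of time, or by a power of its logarithm. A common explanation is that the minima of the energy landscape form nested basins, with higher barriers between larger basins. The dynamics is then a random walk in an ultrametric space [1].

Avetisov, Bikulov and Osipov [2] derived all three laws from one p-adic master equation. For barriers growing logarithmically, linearly or exponentially with the level of the hierarchy, they found decay of the types $\exp(-ct^{1/\alpha})$, $t^{-1/\alpha}$ and $1/\ln t$, where $\alpha=T_0/T$. All minima in their model have equal energy. They left open the case relevant to protein folding, in which the landscape is a funnel with rugged walls.

The degenerate case is now well understood. Hierarchical Laplacians can be diagonalized in great generality [3], and the oscillations of their heat kernels are known [4]. Symmetric kernels without translation invariance are treated in [5, 6], and p-adic versions of finite transition networks in [7]. The closest result on a funnel that we know is due to Bikulov and Zubarev [8]. They solved the equation for a smooth power-law potential whose exponent is tied to that of the barriers by a special relation. They obtained power-law relaxation, and reported numerical evidence that it persists near this special case.

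Random energies are familiar from trap models [9, 10, 11] and from the random energy theory of folding [12, 13]. Power laws for exponential energies and log-normal decay for Gaussian energies occur already in the mean-field trap model [10]. Anomalous return probabilities caused by rare traps were found for lattice walks in [14]. These mechanisms reappear below, where they compete with the barriers and with the slope of the funnel.

In this paper we determine the relaxation law of a rugged funnel for each of the three types of barriers, away from critical values of the slope. The generator is no longer diagonal in the wavelet basis, so we use inequalities for averages over basins and estimates of the Green function.

Section 2 defines the model and lists the results. Section 3 derives general estimates. Section 4 applies them to the three landscapes.

## 2. Random walk in an ultrametric funnel

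We keep the master equation and the relaxation function of [2]:

$$\frac{\partial \varrho(x,t)}{\partial t}=\int_{\mathbb Q_p}\big[w(x|y)\varrho(y,t)-w(y|x)\varrho(x,t)\big]dy,\qquad S(t)=\int_{\mathbb Z_p}\varrho(x,t)\,dx. \tag{1}$$

Here $\varrho(\cdot,0)$ is the indicator of $\mathbb Z_p$. Each unit ball represents one minimum, so the minima are the points of $X=\mathbb Q_p/\mathbb Z_p$, and the walk starts at $o=\mathbb Z_p$. For distinct minima write $|x-y|_p=p^{d(x,y)}$. Put $\ell(x)=d(x,o)$ and $\ell(o)=0$.

The energy of a minimum is $E(x)=F(x)-\eta_x$. The term $F(x)=kT_f\,\ell(x)\ln p$ is the funnel, and the depths $\eta_x\ge0$ describe its walls. The saddle between $x$ and $y$ lies at height $U(|x-y|_p)$ above the larger of $F(x)$ and $F(y)$. The Arrhenius rate from $x$ to $y$ is

$$w(y|x)=\frac1{|x-y|_p}\exp\Big\{-\frac{\max\{F(x),F(y)\}+U(|x-y|_p)-E(x)}{kT}\Big\}. \tag{2}$$

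Introduce

$$\theta=T_f/T,\qquad \pi_n=p^{-\theta n},\qquad \xi_x=e^{\eta_x/kT}\ge1,\qquad w_n=e^{-U(p^n)/kT}.$$

Then $w(y|x)=\kappa(x,y)/m(x)$, where

$$\kappa(x,y)=p^{-d(x,y)}\,w_{d(x,y)}\,\pi_{\max\{\ell(x),\ell(y)\}},\qquad m(x)=\pi_{\ell(x)}\,\xi_x . \tag{3}$$

We assume that $w_n$ is non-increasing and $w_*=\sum_{n\ge1}w_n<\infty$. The logarithmic, linear and exponential landscapes are, respectively,

$$w_n=\ln^{-\alpha}(1+p^n)\ \ (\alpha>1),\qquad w_n=p^{-\alpha n}\ \ (\alpha>0),\qquad w_n=e^{-\alpha p^n}\ \ (\alpha>0). \tag{4}$$

The model of [2] is the case $\theta=0$, $\xi\equiv1$. We consider two kinds of walls.

*Bounded walls.* The $\xi_x$ are arbitrary numbers in an interval $[1,\xi_*]$.

*Random walls.* The $\xi_x\ge1$ are independent and identically distributed, with

$$-\ln\mathbb P(\xi>s)\sim\Phi(s):=\gamma_0(\ln s)^\rho\quad(s\to\infty),\qquad \gamma_0>0,\ \rho\ge1. \tag{5}$$

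Put $\gamma=\gamma_0$ if $\rho=1$ and $\gamma=\infty$ if $\rho>1$. Put also

$$\bar\gamma=\min\{\gamma,1\},\qquad \mu=1/\bar\gamma .$$

Exponentially distributed depths with mean $kT_g$ give $\rho=1$ and $\gamma=T/T_g$. Gaussian tails give $\rho=2$.

A steep funnel has $S(\infty)>0$, so we study $R(t)=S(t)-S(\infty)$. The results as $t\to\infty$ are listed below. The symbol $\asymp$ denotes two-sided bounds with constant factors. The last column holds for almost every realization of the walls.

| Landscape | Bounded walls, $\theta>0$, $\theta\ne1$ | Random walls, $\theta\ge0$, $\theta\ne\mu$ |
|---|---|---|
| Logarithmic | $-\ln R\asymp t^{1/(1+\alpha)}$ | $-\ln R\sim\ln t+(2-\theta)\Phi(t)$ for $\theta<1$; $-\ln R\sim\lvert\theta\Phi(t)-\ln t\rvert$ for $\theta>1$ |
| Linear | $R\asymp t^{-\lvert1-\theta\rvert/\alpha}$ | $R=t^{-\delta+o(1)}$, with $\delta$ given by (26) |
| Exponential | $R\asymp(\ln t)^{-\lvert1-\theta\rvert}$ | $R=(\ln t)^{-\lvert\mu-\theta\rvert+o(1)}$ |

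## 3. Estimates of the relaxation function

Let $Y_t$ be the walk and $P_x$ its law when started at $x$. The kernel $q_t(x,y)=P_x(Y_t=y)/m(y)$ is symmetric. Put

$$Lf(x)=\sum_y\kappa(x,y)\big(f(x)-f(y)\big),\qquad \mathcal E(f)=\tfrac12\sum_{x,y}\kappa(x,y)\big(f(x)-f(y)\big)^2,\qquad \|f\|^2=\sum_x m(x)f(x)^2 .$$

The sum $\kappa(x)=\sum_y\kappa(x,y)$ is at most $w_*\pi_{\ell(x)}$. Hence the walk leaves $x$ at rate at most $w_*/\xi_x$, and $A=L/m$ is a bounded non-negative operator on $\ell^2(m)$.

Let $Z=m(X)$, with $1/Z=0$ if $Z=\infty$. Then $R=m(o)\,r$, where by the spectral theorem

$$r(t)=q_t(o,o)-1/Z=\int_{(0,\infty)}e^{-zt}\,\nu(dz),\qquad r(2t)=\|q_t(o,\cdot)-1/Z\|^2 .$$

The positive measure $\nu$ has mass at most $1$.

Write $B_n=\{\ell\le n\}$ and $\Gamma_n=\{\ell=n\}$, so that $|B_n|=p^n$ and $|\Gamma_n|\ge p^n/2$. With the convention $w_0=w_1$, set

$$\sigma_n=p^n\pi_nw_n,\qquad J_n=\mathcal E(1_{B_n})=(1-p^{-1})\,p^n\sum_{k>n}\pi_kw_k .$$

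For the landscapes (4) we have $J_n\le Cn\sigma_n$ for $n\ge1$. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

### 3.1. General inequalities.

A ball $B$ of level $k$ has $p^k$ points and splits into $p$ sub-balls $B'$. Let $f_B$ be the arithmetic mean of $f$ on $B$, and let $\ell(B)=\max_B\ell$.

Pairs of points in different sub-balls of $B$ all have $\kappa=p^{-k}w_k\pi_{\ell(B)}$. Denote their contribution to $\mathcal E(f)$ by $\mathcal E_B$, so that $\mathcal E(f)=\sum_B\mathcal E_B$. Jensen's inequality gives

$$\mathcal E_B\ge p^{k-1}w_k\pi_{\ell(B)}\sum_{B'}(f_{B'}-f_B)^2. \tag{6}$$

In particular, for $\Delta_k=f_{B_{k-1}}-f_{B_k}$,

$$\sum_{k\ge1}\sigma_k\Delta_k^2\le p\,\mathcal E(f). \tag{7}$$

*Lower bounds.* For any set $B$ of finite mass, the Cauchy–Schwarz inequality gives

$$r(2t)\ge\frac{\big(P_o(Y_t\in B)-m(B)/Z\big)^2}{m(B)}. \tag{8}$$

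The walk leaves $B_N$ at rate at most $\sum_{k>N}w_k$. Therefore

$$r(2t)\ge\frac1{4m(B_N)}\qquad\text{if } Z=\infty\text{ and } t\sum_{k>N}w_k\le\tfrac12. \tag{9}$$

If $Z<\infty$ and $o\notin B$, reversibility gives

$$m(o)P_o(Y_t\in B)\le\langle1_B,(1-e^{-tA})1_B\rangle\le t\,\mathcal E(1_B).$$

Therefore

$$r(2t)\ge\frac{m(B)}{4Z^2}\qquad\text{if } t\,\mathcal E(1_B)\le\frac{m(o)m(B)}{2Z}. \tag{10}$$

*Upper bounds.* Let $u_t=(m+tL)^{-1}1_o$. This is the density, relative to $m$, of the walk observed at an independent exponential time of mean $t$. It satisfies $e^{-sA}u_t\le e^{s/t}u_t$, and it decreases pointwise when $m$ is increased.

- If $Z=\infty$, put $f=e^{-sA}u_t$ and $y(s)=\|f\|^2$. Then $r(4t)\le y(t)$, since $e^{-zt}\le(1+zt)^{-1}$.
- If $Z<\infty$, put $f=q_s(o,\cdot)$ and $y(s)=r(2s)$. Then $0\le f\le1$ and $y\le\|f-f(o)\|^2$.

In both cases $y(0)\le1$ and $y'=-2\mathcal E(f)$.

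Suppose that $Z=\infty$ and that $\sum_{x\notin K}mf^2\le\tau\mathcal E(f)$ for all $f\in\ell^2(m)$, for some set $K$. Then $y\le-\tau y'/2+e^2\|1_Ku_t\|^2$ for $s\le t$, and hence

$$r(4t)\le e^{-2t/\tau}+e^2\|1_Ku_t\|^2. \tag{11}$$

Suppose instead that $Z<\infty$ and $\sum_{x\notin K}m\,(f-f(o))^2\le\tau\mathcal E(f)$ for all $f$. Then $y\le-\tau y'/2+m(K)$, and hence

$$r(2t)\le e^{-2t/\tau}+m(K). \tag{12}$$

The last step is the weak Poincaré argument of Röckner and Wang [15].

### 3.2. Bounded walls.

Let $\theta>0$ and $\theta\ne1$. The sequence $w_n$ is arbitrary here. Put $V_n=\sum_{k=1}^n1/w_k$. We prove that, for all $n\ge1$,

$$r(cV_n)\ge c\,p^{-|1-\theta|n},\qquad r(CV_n)\le C\,p^{-|1-\theta|n}. \tag{13}$$

*Lower bound.* From $\Gamma_j$ the walk jumps to $\Gamma_{j+i}$ at rate at most $w_{j+i}p^{-\theta i}$, and $V_\ell$ then changes by at most $i/w_{j+i}$. It jumps to $\Gamma_{j-i}$ at rate at most $w_jp^{-i}$, and $V_\ell$ then changes by at most $i/w_j$.

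So the expected total variation of $V_{\ell(Y_s)}$ on $[0,t]$ is at most $t\sum_{i\ge1} i(p^{-\theta i}+p^{-i})=Ct$. By Markov's inequality, both $P_o(Y_t\notin B_{n-1})$ and $P_x(Y_t=o)$, for $x\notin B_{n-1}$, are at most $Ct/V_n$.

Take $t=cV_n$ with $c$ small. For $\theta<1$, apply (8) to $B_{n-1}$. For $\theta>1$, apply it to $X\setminus B_{n-1}$ and use reversibility. This gives the first inequality in (13).

*Upper bound.* On $\Gamma_k$, write $f-f_{B_k}$ as a telescoping sum of differences of means over nested balls. The terms are orthogonal, so (6) gives

$$\pi_k\sum_{\Gamma_k}(f-f_{B_k})^2\le w_k^{-1}\sum_{\ell(B)=k}\mathcal E_B .$$

Let $\bar f=f_{B_n}$ if $\theta<1$, and $\bar f=f(o)$ if $\theta>1$. Then $|f_{B_k}-\bar f|$ is at most the sum of $|\Delta_j|$ over $k<j\le n$ or over $j\le k$, respectively. In either case Young's inequality for convolution with a geometric sequence gives

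$$\sum_{k\le n}p^{(1-\theta)k}(f_{B_k}-\bar f)^2\le C\sum_{j\le n}p^{(1-\theta)j}\Delta_j^2\le C\,\mathcal E(f)/w_n ,$$

where the last step uses (7). Together these estimates yield

$$\sum_{B_n}m\,(f-\bar f)^2\le C\,\mathcal E(f)/w_n .$$

We claim that the function $y$ of Section 3.1 satisfies, for all $n$ and all $s\le t$,

$$y\le-Cy'/w_n+Cp^{-|1-\theta|n}.$$

For $\theta>1$ this follows from $m(X\setminus B_n)\le Cp^{(1-\theta)n}$.

For $\theta<1$, the function $f=e^{-sA}u_t$ is a probability density. Thus $f_{B_n}\le p^{-(1-\theta)n}$, and $m(B_n)f_{B_n}^2\le Cp^{-(1-\theta)n}$. Moreover, $u_t$ is bounded by the corresponding density for $\xi\equiv1$. That density is constant on spheres, so it is at most $2p^{-(1-\theta)k}$ on $\Gamma_k$. Hence $\sum_{X\setminus B_n}mf^2\le\sup_{X\setminus B_n}f\le Cp^{-(1-\theta)n}$, which proves the claim.

Take $t=HV_n$, and integrate the inequality with index $k$ over $[HV_{k-1},HV_k]$:

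$$y(HV_k)\le e^{-H/C}y(HV_{k-1})+Cp^{-|1-\theta|k}.$$

Choose $H$ so that $e^{-H/C}\le\frac12p^{-|1-\theta|}$. Induction on $k$ gives the second inequality in (13).

### 3.3. Random walls.

From now on the landscape is one of (4), and (5) holds. Put

$$M(b)=\mathbb E\min\{\xi,b\}=b^{1-\bar\gamma+o(1)},\qquad m_b(x)=\pi_{\ell(x)}\min\{\xi_x,b\}.$$

By the Borel–Cantelli lemma, almost surely

$$\max_{\Gamma_n}\Phi(\xi_x)\sim\max_{B_n}\Phi(\xi_x)\sim n\ln p. \tag{14}$$

It follows that $\sum_{\Gamma_n}\xi_x=p^{\mu n+o(n)}$. For the lower bound, use the number of terms or the largest term. For the upper bound, truncate at $p^{n/\gamma+\varepsilon n}$ and apply Markov's inequality. Thus $Z=\infty$ for $\theta<\mu$ and $Z<\infty$ for $\theta>\mu$, with

$$m(B_N)=p^{(\mu-\theta)N+o(N)}\quad(\theta<\mu),\qquad m(X\setminus B_N)=p^{(\mu-\theta)N+o(N)}\quad(\theta>\mu). \tag{15}$$

*Conventions.* For the logarithmic and linear landscapes we fix a small $\varepsilon>0$ and work along $t=2^j$. We write $G\lesssim G'$ if, almost surely, $G\le e^{C\varepsilon\Lambda}G'$ for all large $t$, with $C$ independent of $\varepsilon$. Here $\Lambda=\Phi(t)$ for the logarithmic landscape and $\Lambda=\ln t$ for the linear one. We write $\approx$ for two such bounds.

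Events of probability at most $t^{-c\varepsilon}$ occur only finitely often. So a non-negative random quantity is $\lesssim$ its expectation. Likewise, a binomial variable with mean at least $t^{c\varepsilon}$ eventually exceeds half its mean. At the end we let $\varepsilon\to0$, and pass to all $t$ by monotonicity of $r(t)$ and $u_t(o)$.

*A weighted inequality.* Call the parameters *transient* for the logarithmic landscape with $\theta<1$ and for the linear landscape with $\theta+\alpha<1$. Then $\sum_{k>n}1/\sigma_k\le C/\sigma_n$. Also $f_{B_n}\to0$ for $f\in\ell^2(m)$. In this case put $f_*=0$.

Call all other parameters *recurrent*. Then $\sigma_k\ge c\sigma_n$ for $k\le n$, and we put $f_*=f(o)$.

In both cases (7) gives

$$(f_{B_n}-f_*)^2\le CN\,\mathcal E(f)/\sigma_n\qquad(n\le N).$$

For a random variable $0\le\zeta\le1$ we have $\mathbb Ee^\zeta\le e^{2\mathbb E\zeta}$. Hence, except with probability $2p^Ne^{-N^2}$, every ball $B\subset B_N$ satisfies

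$$\sum_{B}\min\{\xi_x,b\}\le2|B|M(b)+bN^2 .$$

The exceptional probabilities are summable for every choice of $N$ and $b$ made below. Put

$$D=M(b)/w_N+b\max_{k\le N}(p^kw_k)^{-1}.$$

For $x\in\Gamma_n$, telescope $f(x)-f_{B_n}$ into $n$ terms and apply the Cauchy–Schwarz inequality and (6). This gives

$$\sum_{\Gamma_n}m_b\,(f-f_{B_n})^2\le CN^3D\sum_{\ell(B)=n}\mathcal E_B .$$

We also have $m_b(\Gamma_n)\le CN^2D\sigma_n$. Summing over $n\le N$, we obtain

$$\sum_{B_N}m_b\,(f-f_*)^2\le\tau\,\mathcal E(f),\qquad\tau=CN^4D. \tag{16}$$

Thus (11) in the transient case, and (12) when $\theta>\mu$, apply with

$$K=(X\setminus B_N)\cup\{x\in B_N:\xi_x>b\}.$$

*Recurrent parameters with $Z=\infty$.* Here we use

$$r(t)\le u_t(o)=\sup_f\frac{f(o)^2}{\|f\|^2+t\,\mathcal E(f)} .$$

By (16), $f(o)^2m_b(B_N)\le2\|f\|^2+2\tau\mathcal E(f)$. For a bound in the other direction, test with the indicator of $\{x\in B_N:\xi_x\le t\}$ and use $\kappa(x)\le w_*\pi_{\ell(x)}$. If $\tau\le t$ and $t$ is large, we get

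$$\tfrac12m_b(B_N)\le1/u_t(o)\le(1+w_*)\,m_t(B_N)+tJ_N. \tag{17}$$

*If $u_t(o)=t^{-\delta+o(1)}$ with $\delta<1$, then also $r(t)=t^{-\delta+o(1)}$.* Indeed, for $s=t^{1+\varepsilon}$,

$$u_s(o)\le s^{-1}\int_0^tr(t')\,dt'+r(t).$$

The first term on the right is at most $t^{-\delta-\varepsilon+o(1)}$. This is negligible compared with $u_s(o)=t^{-\delta-\delta\varepsilon+o(1)}$.

### 3.4. Deep traps.

In this subsection the landscape is logarithmic, or linear with $\alpha<1$. Put $b=t^{1-\varepsilon}$ and $n_0=\Phi(t)/\ln p$. By (14), the first minima with $\xi\ge t$ appear near level $n_0$. Choose

$$N=\lceil H\Phi(t)\rceil\quad\text{(logarithmic)},\qquad p^{\alpha N}\asymp b^{\bar\gamma}\quad\text{(linear)}, \tag{18}$$

where $H$ is a large constant. In both cases $\tau\le t^{1-\varepsilon+o(1)}$, so the term $e^{-2t/\tau}$ is negligible. For the linear landscape with $\gamma=\infty$, the ball $B_N$ eventually contains no point with $\xi_x>b$. All terms below that contain $\Phi$ are then omitted.

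*The case $\theta>\mu$.* For large $t$, (14) shows that $\xi_x>b$ implies $\ell(x)\ln p\ge(1-\varepsilon)\Phi(\xi_x)$. For such $x$,

$$m(x)\le p^{-(1+\varepsilon)\ell(x)}\,\xi_x\,e^{-(\theta-1-\varepsilon)(1-\varepsilon)\Phi(\xi_x)} .$$

The first factor is summable over $X$. Take the expectation of the remaining factor on $\{\xi_x>b\}$, splitting the range of $\xi_x$ into dyadic intervals. Since $\gamma\theta>1$, the series is dominated by its first term. Hence $m(\{\xi>b\})\lesssim te^{-\theta\Phi(t)}$.

Conversely, (14) provides a point $x$ at level $(1+C\varepsilon)n_0$ with $\xi_x>t^{1+\varepsilon}$. The set $\{x\}$ satisfies the condition of (10). Together with (12), this gives

$$te^{-\theta\Phi(t)}\lesssim r(2t)\lesssim te^{-\theta\Phi(t)}+m(X\setminus B_N). \tag{19}$$

*Recurrent parameters with $\theta<\mu$.* We exclude $\theta=1$ for the logarithmic landscape. Then

$$1/u_t(o)\approx\begin{cases}t^{1-\bar\gamma}p^{(1-\theta)N},&\theta\le1,\\ t^{1-\gamma\theta},&\theta\ge1.\end{cases} \tag{20}$$

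To bound the right side of (17), note that $\sum_{\Gamma_n}\min\{\xi_x,t\}\lesssim\min\{p^{\mu n},p^nt^{1-\bar\gamma}\}$. After multiplication by $\pi_n$, this bound is largest at $n=N$ if $\theta\le1$, and at $n=n_0$ if $1\le\theta<1/\gamma$. By (18), the term $tJ_N$ is no larger.

For the left side of (17) there are three cases.

- If $\gamma\ge1$, use $\xi\ge1$.
- If $\gamma<1$ and $\theta\le1$, the sphere $\Gamma_N$ contains $\gtrsim p^Nb^{-\gamma}$ points with $\xi_x>b$. Their mean number is a positive power of $t$ because $\alpha<1$.
- If $\theta\ge1$, use a single point with $\xi_x>b$ at level $\lceil n_0\rceil\le N$.

*The Green function.* Now let $\theta<1$ for the logarithmic landscape, and $\theta+\alpha\le1$ for the linear one. The value $\alpha=1$ is allowed in (21), (22) and (24).

Let $g(x,y)$ be the inverse of $L$ on $B_n$, with zero values outside $B_n$. By symmetry, $g(o,\cdot)$ has a constant value $g_j$ on each $\Gamma_j$. For $y\in B_n$, $j\le n$ and $x\in\Gamma_n$,

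$$\sum_{z}g(z,y)=\frac{p^n}{J_n},\qquad g_n=\frac1{J_n(1+J_n/\sigma_n)},\qquad g_j\le C\sum_{k=j+1}^{n+1}\frac1{\sigma_k},\qquad g(x,x)\le\frac{Cn}{\pi_n}. \tag{21}$$

The first identity holds because $L1_{B_n}=J_n/p^n$ on $B_n$.

For the second, let $\bar g$ be the mean of $g(o,\cdot)$ on $B_{n-1}$. The equation on $\Gamma_n$ reads $\bar g-g_n=pJ_ng_n/\sigma_n$. The first identity reads $g_n+(\bar g-g_n)/p=1/J_n$. These give the stated value, and in particular $g_n\ge c/(n^2\sigma_n)$.

For the third, let $f$ vanish outside $B_n$. Then $|f_{B_n}|\le2|\Delta_{n+1}|$, so (7) gives

$$f_{B_j}^2\le4p\,\mathcal E(f)\sum_{k=j+1}^{n+1}1/\sigma_k .$$

Apply this to $f=p^{-j}g1_{B_j}$. This function is constant on $B_j$, because $L$ preserves the functions that are constant there. Hence $\mathcal E(f)=f_{B_j}=f(o)\ge g_j/2$, and the bound follows.

The last bound follows from $g(x,x)=\sup_f f(x)^2/\mathcal E(f)$. Telescope $f(x)$ as before, and use (6) and $p^kw_k\ge c$.

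Next let $v=(m+sL)^{-1}1_o$, again with zero values outside $B_n$. Then $v\le u_s$, and $v\uparrow u_s$ as $n\to\infty$. The maximum principle gives $sv\le g(o,\cdot)$. For $y\ne o$ it follows that

$$(m(y)+s\kappa(y))\,v(y)=s\sum_z\kappa(y,z)v(z)\le\kappa(y)\,g(o,y).$$

This inequality and the equation for $v$ give

$$m(y)v(y)\le\pi_{\ell(y)}\,g(o,y)\min\{\xi_y/s,\,w_*\},\qquad sv(x)=g(o,x)-\sum_yg(x,y)m(y)v(y). \tag{22}$$

*Upper bound for transient parameters.* Take $s=t$ and let $n\to\infty$. For $y\in\Gamma_j$ with $j\ge1$ we obtain

$$u_t(y)\le\frac{C}{t\sigma_j},\qquad m(y)u_t(y)^2\le\frac{C\pi_j}{t\sigma_j^2}.$$

Since $u_t$ is a probability density, $X\setminus B_N$ contributes at most $C/(t\sigma_N)$ to $\|1_Ku_t\|^2$. By (14), there are no points with $\xi>b$ below level $(1-C\varepsilon)n_0$. Their expected number in $\Gamma_j$ is $\lesssim p^je^{-\Phi(t)}$. So (11) yields

$$r(4t)\lesssim\frac1{t\sigma_N}+\sum_{(1-C\varepsilon)n_0\le n\le N}Q_n,\qquad Q_n:=\frac{e^{-\Phi(t)}p^{(\theta-1)n}}{t\,w_n^2}. \tag{23}$$

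*Lower bound from traps.* Let $n=O(\Phi(t))$. We show that

$$r(2t)\gtrsim Q_n\qquad\text{if }\ p^n\ge e^{(1+\varepsilon)\Phi(t)}\ \text{ and }\ 1/w_n\le Ct^{\bar\gamma(1+\varepsilon)}. \tag{24}$$

Take $s=t^{1+2\varepsilon}$ and

$$\mathcal T=\{x\in\Gamma_n:\ t<\xi_x\le t^{1+\varepsilon}\}.$$

Each point of $\Gamma_n$ belongs to $\mathcal T$ with probability $h=e^{-(1+o(1))\Phi(t)}$. Hence $|\mathcal T|\ge p^nh/4$ eventually.

Sum the identity in (22) over $x\in\mathcal T$. The term $g(o,x)$ gives $|\mathcal T|g_n$. The terms $y=o$ and $y=x$ are at most $Cn\,m(o)g_n/s$ and $Cn\,t^{-\varepsilon}g_n$ for each $x$, so they are negligible.

In the other terms, the bound (22) on $m(y)v(y)$ depends only on $\xi_y$, and is therefore independent of the event $\{x\in\mathcal T\}$. By (21), we have $\sum_y\pi_{\ell(y)}g(o,y)\le Cn^2/w_n$ and $1/J_n\le Cng_n$. The expected sum of these terms is thus at most

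$$Ch\,\frac{M(s)}s\,\frac{n^2}{w_n}\,\frac{p^n}{J_n}\le Cn^3\frac{M(s)}{s\,w_n}\,p^nh\,g_n\le t^{-c\varepsilon}p^nh\,g_n .$$

By Markov's inequality this sum is also eventually negligible. Consequently $\sum_{\mathcal T}u_s\ge|\mathcal T|g_n/(2s)$.

A walk at $x\in\mathcal T$ stays there for time $t$ with probability at least $e^{-w_*}$. Therefore

$$r(2t)\ge\|e^{-tA}u_s\|^2\ge c\,\pi_nt\sum_{\mathcal T}u_s^2\ge c\,\pi_nt\,|\mathcal T|\,g_n^2/s^2\gtrsim Q_n ,$$

which proves (24).

## 4. Types of relaxation in a funnel

### 4.1. Logarithmic landscape.

Here $V_n\asymp n^{1+\alpha}$. For bounded walls, (13) gives

$$\exp\big(-Ct^{1/(1+\alpha)}\big)\le R(t)\le\exp\big(-ct^{1/(1+\alpha)}\big)$$

for all large $t$.

For random walls, take $H$ large in (18).

- If $\theta<1$, the first term of (23) is negligible and the sum is dominated by its lowest level. The bound (24) with $n=\lceil(1+\varepsilon)n_0\rceil$ matches it, so $r\approx t^{-1}e^{-(2-\theta)\Phi(t)}$.
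- If $1<\theta<\mu$, (20) and the statement following (17) give $r\approx t^{\gamma\theta-1}$.
- If $\theta>\mu$, (19) and (15) give $r\approx te^{-\theta\Phi(t)}$.

Hence, almost surely,

$$-\ln R(t)\sim\begin{cases}\ln t+(2-\theta)\Phi(t),&0\le\theta<1,\\ |\theta\Phi(t)-\ln t|,&\theta>1,\ \theta\ne\mu.\end{cases} \tag{25}$$

Thus, *a funnel with bounded walls obeys the Kohlrausch–Williams–Watts law with exponent $1/(1+\alpha)$. Random walls replace this law by a power law for exponential energies, and by log-normal decay for Gaussian tails.*

The exponent $1/(1+\alpha)$ differs from the value $1/\alpha$ found in [2], however small the slope is. In a flat landscape the walk leaves $B_n$ mostly by very long jumps, at a total rate of order $n^{1-\alpha}$. A slope suppresses these jumps, and the rate falls to order $n^{-\alpha}$.

### 4.2. Linear landscape.

Here $V_n\asymp p^{\alpha n}$. For bounded walls, (13) gives $R(t)\asymp t^{-|1-\theta|/\alpha}$.

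This covers the equation of [8], in which the rate from $x$ to $y$ is proportional to $|x|_p^\beta|x-y|_p^{-a-1}$ for $x\notin\mathbb Z_p$. Between different spheres these rates are those of (3) with $\theta=\beta$ and $\alpha=a-\beta$. The value of the potential on $\mathbb Z_p$ is absorbed into $\xi_o$ after rescaling time. Rates within a sphere do not affect a radial solution. Therefore, for that equation,

$$R(t)\asymp t^{-|\beta-1|/(a-\beta)}\qquad\text{for all }0<\beta<a,\ \beta\ne1 .$$

On the solvable line $\beta=a-1$ this is the law $t^{-|a-2|}$ of [8].

For random walls put

$$\delta_1=1+\bar\gamma\,\frac{1-\theta-\alpha}{\alpha},\qquad\delta_2=1+\gamma\,(2-\theta-2\alpha).$$

We show that, for $\theta\ne\mu$, almost surely $R(t)=t^{-\delta+o(1)}$, where

$$\delta=\begin{cases}
|\theta-\mu|/(\mu+\alpha-1),&\alpha\ge1,\\[2pt]
|\gamma\theta-1|,&\alpha<1,\ \theta\ge1,\ \gamma\le1,\\[2pt]
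\min\{\gamma\theta-1,\ (\theta-1)/\alpha\},&\alpha<1,\ \theta\ge1,\ \gamma>1,\\[2pt]
\delta_1,&\alpha<1,\ \theta<1,\ \theta+2\alpha\ge1,\\[2pt]
\min\{\delta_1,\delta_2\},&\theta+2\alpha<1.
\end{cases} \tag{26}$$

*A lower bound for $\theta>\mu$.* For any $\alpha$, apply (10) to $X\setminus B_{N'}$ with $p^{(\mu+\alpha-1)N'}\asymp t^{1+\varepsilon}$. Its condition holds by (15), and we get $r\gtrsim t^{-(\theta-\mu)/(\mu+\alpha-1)}$.

*The case $\alpha\ge1$.* Take $b=p^{N/\gamma+\varepsilon N}$, so that $m_b=m$ on $B_N$ by (14). Then $D\le p^{(\mu+\alpha-1+C\varepsilon)N}$. So we can choose $N$ with $p^{(\mu+\alpha-1)N}\approx t$ and $\tau\le t^{1-\varepsilon}$.

If $\theta>\mu$, (12) and (15) match the preceding lower bound. If $\theta<\mu$, both sides of (17) are $\approx p^{(\mu-\theta)N}$, so $u_t(o)\approx t^{-\delta}$. This proves the upper bound. It also proves the lower bound when $\theta+\alpha>1$, since then $\delta<1$.

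*The case $\alpha<1$, $\theta>\mu$.* By (15) and (18), the last term in (19) is $\approx t^{-\bar\gamma(\theta-\mu)/\alpha}$. For $\gamma\le1$ it is at most $t^{1-\gamma\theta}$. For $\gamma>1$ it equals $t^{-(\theta-1)/\alpha}$ and is matched by the lower bound above. This gives the second and third lines of (26) for $\theta>\mu$.

*The case $\alpha<1$, $\theta<\mu$, $\theta+\alpha\ge1$.* Formula (20) gives $u_t(o)\approx t^{-\delta}$, with $\delta=\delta_1$ for $\theta\le1$ and $\delta=1-\gamma\theta$ for $\theta\ge1$. Again this proves the upper bound, and also the lower bound when $\theta+\alpha>1$.

*The upper bound for $\theta+\alpha<1$.* In (23), $1/(t\sigma_N)\approx t^{-\delta_1}$ and $Q_n=t^{-1-\gamma}p^{(\theta+2\alpha-1)n}$. If $\theta+2\alpha\ge1$, the sum is $\lesssim Q_N\lesssim t^{-\delta_1}$. Otherwise it is $\lesssim Q_{n_0}=t^{-\delta_2}$.

*The lower bound for $\theta+\alpha\le1$.* This is the only remaining case. It includes $\alpha=1$, $\theta=0$, where $\delta=\delta_1=1$.

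For $\gamma\ge1$, the bound $r\gtrsim t^{-\delta_1}$ follows from (9) with $p^{\alpha N}\asymp t$ and from (15). For $\gamma<1$ it follows from (24) with $p^{\alpha n}\asymp t^{\gamma(1+\varepsilon)}$.

Finally, let $\theta+2\alpha<1$. If $\alpha\gamma\le1$, then (24) applies with $p^n\asymp t^{\gamma(1+\varepsilon)}$ and gives $r\gtrsim t^{-\delta_2}$. If $\alpha\gamma>1$, then $\delta_2>\delta_1$ and nothing more is needed. This completes the proof of (26).

Thus, *on a linear landscape the power law survives both the funnel and the roughness of its walls. Its exponent is $|1-\theta|/\alpha$ for bounded walls and is given by (26) for random walls.*

### 4.3. Exponential landscape.

Here $\ln V_n\sim\alpha p^n$. For bounded walls, (13) gives $R(t)\asymp(\ln t)^{-|1-\theta|}$.

For random walls take $b=p^{(1/\gamma+1)N}$. Almost surely, for all large $N$, we have $m_b=m$ on $B_N$, and (16) holds with $\tau\le p^{CN}e^{\alpha p^N}$.

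Let $N$ be the largest integer with $\alpha p^N\le\frac12\ln t$, so that $\tau\le t^{1/2+o(1)}$. Use (17) if $\theta<\mu$ and (12) if $\theta>\mu$. With (15), these bound $r$ from above by $p^{-|\mu-\theta|N+o(N)}$.

Let $N'$ be the smallest integer with $\alpha p^{N'}\ge2\ln t$. Then (9) applies to $B_{N'}$ if $\theta<\mu$, and (10) applies to its complement if $\theta>\mu$. They bound $r$ from below by $p^{-|\mu-\theta|N'+o(N')}$.

Since $p^N\asymp p^{N'}\asymp\ln t$, almost surely

$$R(t)=(\ln t)^{-|\mu-\theta|+o(1)}. \tag{27}$$

Thus, *on an exponential landscape the decay remains logarithmic. The power of the logarithm is set by the funnel and its walls, and does not depend on $\alpha$.*

&nbsp;

We have shown that the correspondence between barrier growth and relaxation type found in [2] extends to funnels with bounded walls, with new exponents. Estimate (13) holds for every admissible sequence of barriers, so it also covers landscapes that pass from one type of growth to another. With random walls, the power and logarithmic laws persist and the stretched exponential does not.

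For exponentially distributed depths, the condition $\theta>\mu$ for a populated native state reads $T_f>\max\{T,T_g\}$. This is the competition between folding and freezing familiar from [12]. It also appears in the kinetics. Since $\gamma\theta=T_f/T_g$, the second lines of (25) and (26) give

$$R(t)=t^{-|T_f/T_g-1|+o(1)} .$$

In these regimes the exponent depends neither on the temperature nor on the barriers.

The exponent $\delta_2$, like the first line of (25), has a different origin. The walk has to find one of the nearest traps of lifetime about $t$ and then come back. The small probability of this passage enters twice, as in [14].

Some questions remain open. We have not treated the critical slopes: $\theta=1$ for bounded walls, $\theta=\mu$ for random walls, and $\theta=1$ for random walls on the logarithmic landscape. For random walls we have found the leading term of $\ln R$, but not its fluctuations from sample to sample. Unbounded depths that are correlated along the hierarchy are also outside the present analysis.
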